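\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\St}{\operatorname{St}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title{\bf A short proof that finite simple groups are generated by an involution and an element of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of King's theorem that a non-abelian finite simple group always has two generators, one of order $2$ and one of prime order. The probabilistic estimates for the classical groups are replaced by one congruence modulo the defining characteristic.
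\end{abstract}

\section{Introduction}

A group is called $(a,b)$-generated if it has a pair of generators of orders $a$ and $b$. Most finite simple groups are $(2,3)$-generated, by work of Miller \cite{Mi1}, Liebeck and Shalev \cite{LiSh}, and L\"ubeck and Malle \cite{LuMa}, but infinitely many are not. King \cite{King} showed that no exceptions remain if $3$ may be replaced by another prime. Our purpose is to give a simpler proof of his result.

\begin{bigtheorem}
If $G$ is a non-abelian finite simple group, then $G$ is $(2,r)$-generated for some prime $r$.
\end{bigtheorem}

We begin with the same reduction as \cite{King}. The following simple groups are known to be $(2,3)$-generated:
\begin{itemize}
\item the alternating groups other than $A_6,A_7,A_8$ \cite{Mi1};
\item the sporadic groups other than $M_{11},M_{22},M_{23},McL$ \cite{Wo};
\item the exceptional groups of Lie type other than the Suzuki groups \cite{LuMa};
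\item the classical groups of dimension at most $7$ other than $PSp_4(2^a)$, $PSp_4(3^a)$, $PSL_2(9)\cong A_6$, $PSL_4(2)\cong A_8$, $PSL_3(4)$, $PSU_3(3)$, $PSU_3(5)$, $PSU_4(2)\cong PSp_4(3)$, $PSU_4(3)$ and $PSU_5(2)$ (this classification was completed in \cite{Pe}).
\end{itemize}
The groups $A_6,A_7,A_8$ are $(2,5)$-generated \cite{Mi2}. In each of the four sporadic exceptions, the standard generators $a,b$ of \cite{Wi} have $|a|=2$ and $|ab|\in\{11,23\}$. The other exceptions, and $P\Omega_8^+(2)$, are treated in Section 4.

A prime is a \emph{primitive prime divisor} of $q^e-1$ if $q$ has multiplicative order $e$ modulo that prime. Such a prime is congruent to $1$ modulo $e$, and for $e\ge3$ one exists unless $(q,e)=(2,6)$ \cite{Z}. Theorem 1 is therefore reduced to the next statement, which is \cite[Theorem 2]{King} and occupies most of that paper.

\begin{bigtheorem}
Let $G\neq P\Omega_8^+(2)$ be one of the simple groups in Table \ref{tab:e}, with $n\ge8$, and let $e$ be as shown there. Then $G$ is $(2,r)$-generated for every primitive prime divisor $r$ of $q^e-1$.
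\end{bigtheorem}

\begin{table}[ht]
\centering
\caption{The exponent $e$}\label{tab:e}
\begin{tabular}{lc}
$G$ & $e$\\ \hline
$PSL_n(q)$, $PSp_n(q)$, $P\Omega_n^-(q)$ & $n$\\
$P\Omega_n(q)$, $nq$ odd & $n-1$\\
$P\Omega_n^+(q)$ & $n-2$\\
$PSU_n(q)$, $n$ odd & $2n$\\
$PSU_n(q)$, $n$ even & $2n-2$\\ \hline
\end{tabular}
\end{table}

King fixes an element $x$ of order $r$ and shows that its maximal overgroups contain fewer involutions than $G$ does. For this he lists the overgroups, bounds the number of each type, estimates the involutions in them and in $G$, and checks the resulting inequalities, with sharper estimates in small dimensions. Explicit $(2,3)$-generators have since been constructed, family by family, for many classical groups; see \cite{PeTa} and its references. We do not use these constructions.

Our approach is to prescribe the conjugacy class of $xt$, where $t$ is the involution being sought. If $x$ and $y$ are any two non-conjugate regular semisimple elements, a short congruence shows that $xt$ is conjugate to $y$ for some involution $t$ (Proposition \ref{key}). It is then enough to find one regular semisimple element $y$ all of whose conjugates generate $G$ together with $x$. We write $y$ down as a block diagonal matrix. To prove generation we use the theorem of Guralnick, Penttila, Praeger and Saxl \cite{GPPS}, on which \cite{King} also depends. Apart from twelve groups over $\FF_2$ and the groups $P\Omega_8^+(q)$, only its short form for large primitive divisors is needed. Involutions are counted in just three groups: $PSU_4(3)$, $P\Omega_8^+(2)$ and $P\Omega_8^+(3)$.

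In odd characteristic Proposition \ref{key} is a special case of a theorem of Gow \cite[Theorem 2]{Gow}, and the use of blocks and the Steinberg character is his; see also \cite{GT}. Gow's theorem concerns semisimple elements, so it gives no involutions in characteristic $2$. We observe that his argument, combined with an orthogonality relation, covers that case too. Malle, Saxl and Weigel \cite{MSW} used structure constants and the overgroups of tori to generate classical groups by an involution and one further element. Guralnick and Malle \cite{GM2} combined Gow's theorem with generating pairs of classes to construct Beauville structures. Our pairs $(x,y)$ are modelled on those in \cite{GM2, KLS, MSW}.

\section{Preliminary results}

Let $\Phi_k^*(q)$ be the largest divisor of $q^k-1$ whose prime factors are all primitive prime divisors of $q^k-1$. The following is due to Hering; see \cite[Lemma 2.1]{GM1}.

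\begin{proposition}\label{hering}
If $k\ge6$, then $\Phi_k^*(q)>2k+1$, unless $k=6$ and $q\le5$, or $q=2$ and $k\in\{8,10,12,18,20\}$.
\end{proposition}

Let $V$ be an $n$-dimensional vector space over a finite field $F$ of order $u$. We say that $H\le GL(V)$ \emph{preserves an extension field of degree $b>1$} if it normalizes a field $K$ with $F\subset K\subset\End_F(V)$ and $[K:F]=b$. In this case $|H:C_H(K)|$ divides $b$, and $H$ normalizes every subfield of $K$.

Next we state the consequence of \cite{GPPS} recorded in \cite[Theorem 2.2]{GM1}. For the normality in (i) and (iv), see \cite[Examples 2.1 and 2.8]{GPPS}.

\begin{theorem}\label{gpps}
Let $n>2$ and $n/2<k\le n$. Suppose that an irreducible subgroup $H$ of $GL(V)$ contains an element of order $m>2k+1$, where every prime factor of $m$ is a primitive prime divisor of $u^k-1$. Then one of the following holds.
\begin{enumerate}
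\item[\rm(i)] $H$ has a normal subgroup $SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega^\epsilon(V)$.
\item[\rm(ii)] $H$ preserves an extension field of degree dividing $\gcd(n,k)$.
\item[\rm(iii)] $H$ is conjugate to a subgroup of $F^\times GL_n(F_0)$ for a proper subfield $F_0$ of $F$.
\item[\rm(iv)] Either $n=k=4$, or $k=6$ and $n\le9$, and $H$ has a quasisimple normal subgroup $H_0$ of Lie type. Up to centres, $H_0$ is $Sz(u)$ if $n=4$, one of $SU_3(u)$, $SL_2(u^3)$, $Spin_7(u)$ if $n=8$, and $SL_3(u^2)$ if $n=9$.
\end{enumerate}
\end{theorem}

Case (ii) will be excluded by linear algebra.

\begin{lemma}\label{field}
Let $H\le GL(V)$ be irreducible and preserve an extension field $K$ of degree $b$. For $i=1,2$, let $g_i\in C_H(K)$ be semisimple, and let $W_i$ be an irreducible $F\langle g_i\rangle$-submodule of $V$ of multiplicity one and dimension $d_i>1$. Then $b$ divides each $d_i$.

Suppose also that $d_1>n/2$, and that $H$ preserves a non-degenerate symmetric or alternating form for which $W_1$ and $W_2$ are non-degenerate. Then $d_1/2\equiv d_2/2\pmod b$.
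\end{lemma}

\begin{proof}
As $K$ commutes with $g_i$, it stabilizes $W_i$. Thus $W_i$ is a $K$-space, and $b\mid d_i$.

For the second part, the normal subgroup $C=C_H(K)$ has a composition factor of dimension at least $d_1>n/2$, so it is irreducible by Clifford's theorem. Hence $\End_{FC}(V)$ is a finite field containing $K$. The adjoint map $\alpha\mapsto\alpha^*$ of the form is an automorphism of this field, so it preserves $K$. Now $\End_{F\langle g_i\rangle}(W_i)$ is a field of order $u^{d_i}$, generated over $F$ by $g_i$. The adjoint map inverts $g_i$, so it induces the $F$-automorphism of order $2$ of this field. Restricting $K$ to $W_1$ and to $W_2$ gives
\[
\alpha^{u^{d_1/2}}=\alpha^*=\alpha^{u^{d_2/2}}\qquad\text{for all }\alpha\in K,
\]
and the congruence follows.
\end{proof}

\section{Involutions in products of classes}

In this section $G$ is a finite simple group of Lie type in characteristic $p$. By this we mean the central quotient of a quasisimple group of simply connected type, so that, for instance, $A_6$ is not viewed as $Sp_4(2)'$. We call an element of $G$, or of a central extension of $G$, \emph{regular} if its centralizer has order prime to $p$. Regular elements are in particular semisimple.

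We need two standard facts about the Steinberg character $\St$ of $G$.
\begin{enumerate}
\item[(S1)] $\St$ is irreducible, $\St(g)=\pm|C_G(g)|_p$ if $p\nmid|g|$, and $\St(g)=0$ otherwise \cite[Chapter 6]{Ca}.
\item[(S2)] Every irreducible character $\chi\ne\St$ lies in the principal $p$-block \cite{Hum}. That is, if $\mathfrak p$ is a maximal ideal containing $p$ in the ring of algebraic integers, then $|g^G|\chi(g)/\chi(1)\equiv|g^G|\pmod{\mathfrak p}$ for all $g\in G$.
\end{enumerate}

\begin{proposition}\label{key}
Let $x,y\in G$ be regular and not conjugate. Let $T$ be a conjugacy class of involutions in $G$, with $|T|$ odd if $p=2$. Then $xt$ is conjugate to $y$ for some $t\in T$.
\end{proposition}

\begin{proof}
By column orthogonality, it suffices to show that
\[
N=\sum_{t\in T}\ \sum_{\chi\in\operatorname{Irr}(G)}\chi(xt)\overline{\chi(y)}
\]
is non-zero. Fix $t_0\in T$. In a representation affording $\chi$, the class sum of $T$ acts as the scalar $\omega_\chi=|T|\chi(t_0)/\chi(1)$. Also $\sum_\chi\chi(x)\overline{\chi(y)}=0$, since $x$ and $y$ are not conjugate. Therefore, by (S2) and (S1),
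\[
N=\sum_\chi\omega_\chi\,\chi(x)\overline{\chi(y)}
=\sum_\chi(\omega_\chi-|T|)\,\chi(x)\overline{\chi(y)}
\equiv\pm(\omega_{\St}-|T|)\pmod{\mathfrak p}.
\]
If $p=2$, then $\omega_{\St}=0$ and $|T|$ is odd. If $p$ is odd, then $\omega_{\St}=\pm|T|_{p'}$. In that case $p$ divides $|T|$, for otherwise $|\St(t_0)|=\St(1)$ and $t_0$ would be central in $G$. So in both cases $p$ divides exactly one of $\omega_{\St}$ and $|T|$, and $N\neq0$.
\end{proof}

A suitable class $T$ always exists: take the class of an involution in the centre of a Sylow $2$-subgroup.

\begin{corollary}\label{crit}
Let $G=L/Z$, where $Z$ is a central $p'$-subgroup of $L$, and let $T$ be as above. Let $x,y\in L$ be regular, with non-conjugate images $\bar x,\bar y$ in $G$. Then, after replacing $y$ by a conjugate, we have $\langle\bar x,\bar y\rangle=\langle\bar x,t\rangle$ for some $t\in T$. In particular, if $\langle x,y^g\rangle=L$ for all $g\in L$, then $G$ is $(2,|\bar x|)$-generated.
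\end{corollary}

\begin{proof}
The map $g\mapsto[g,x]$ is a homomorphism from the preimage of $C_G(\bar x)$ to $Z$, with kernel $C_L(x)$. Hence $\bar x$ is regular, and likewise so is $\bar y$. Now apply Proposition \ref{key}.
\end{proof}

\section{Some groups of small rank}

Here we deal with the groups left over in the Introduction, and with the case $P\Omega_8^+(3)$ of Theorem 2. Data on individual groups come from \cite{Atlas}.

\begin{lemma}
The simple groups $Sz(q)$ are $(2,5)$-generated, and each group in Table \ref{tab:small} is $(2,r)$-generated for the prime $r$ shown.
\end{lemma}

\begin{table}[ht]
\centering
\caption{Five small groups}\label{tab:small}
\begin{tabular}{cccc}
$G$ & $r$ & $m$ & Maximal subgroups of order divisible by $r$\\ \hline
$PSL_3(4)$ & $7$ & $5$ & $PSL_2(7)$\\
$PSU_3(3)$ & $7$ & $8$ & $PSL_2(7)$\\
$PSU_3(5)$ & $7$ & $8$ & $A_7$\\
$PSU_4(2)$ & $5$ & $9$ & $2^4{:}A_5$, $S_6$\\
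$PSU_5(2)$ & $11$ & $15$ & $PSL_2(11)$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
In $Sz(q)$, elements $x$ and $y$ of orders $5$ and $q-1$ are regular. The maximal subgroups containing $y$ have order $q^2(q-1)$ or $2(q-1)$ \cite{Suz}, and these orders are prime to $5$. Each group in the table has self-centralizing cyclic subgroups $\langle x\rangle$ and $\langle y\rangle$ of orders $r$ and $m$, and no subgroup listed beside it has an element of order $m$. In every case Corollary \ref{crit} applies.
\end{proof}

\begin{lemma}
Let $q=p^a$ with $p$ prime and $a\ge2$, and let $r$ be a primitive prime divisor of $p^{4a}-1$. Then $PSp_4(q)$ is $(2,r)$-generated.
\end{lemma}

\begin{proof}
An element $x\in Sp_4(q)$ of order $r$ is irreducible, hence regular. Also $r>9$, since $r$ is a prime congruent to $1$ modulo $4a$. Write the natural module as an orthogonal sum of two planes, and put $y=g\oplus g^2$, where $g\in Sp_2(q)$ has order $q+1$. As $q+1$ divides neither $6$ nor $8$, the element $y^2$ has four distinct eigenvalues and is irreducible on both planes. In particular $y$ is regular.

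Let $H$ be generated by $x$ and any conjugate of $y$, and apply Theorem \ref{gpps} with $k=4$. In case (ii) we may take the degree to be $2$, and Lemma \ref{field} with $g_1=x$ and $g_2=y^2$ gives a contradiction. Case (iii) fails by the choice of $r$. Case (iv) fails because $Sz(q)$ is self-normalizing in $Sp_4(q)$ and has order prime to $q+1$. So (i) holds, and if $H\ne Sp_4(q)$ then $q$ is even and $H\le O_4^\pm(q)$. But an even-dimensional orthogonal space with an irreducible isometry has minus type. Thus $x$ forces the type to be minus, whereas $y$ makes the space a sum of two minus planes, which has plus type. Hence $H=Sp_4(q)$, and Corollary \ref{crit} applies.
\end{proof}

For three groups we use a direct count, as in \cite{King}. Write $i_2(M)$ for the number of involutions in $M$.

\begin{lemma}\label{three}
The groups $PSU_4(3)$, $P\Omega_8^+(2)$ and $P\Omega_8^+(3)$ are $(2,7)$-generated.
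\end{lemma}

\begin{table}[ht]
\centering
\small
\caption{Maximal overgroups of a Sylow $7$-subgroup $R$}\label{tab:three}
\begin{tabular}{ccccccc}
$G$ & $|N_G(R)|$ & $i_2(G)$ & $M$ & Classes & $|N_M(R)|$ & $i_2(M)$\\ \hline
$PSU_4(3)$ & $21$ & $2835$ & $PSL_3(4)$ & $2$ & $21$ & $315$\\
&&& $PSU_3(3)$ & $1$ & $21$ & $63$\\
&&& $A_7$ & $4$ & $21$ & $105$\\ \hline
$P\Omega_8^+(2)$ & $42$ & $69615$ & $Sp_6(2)$ & $3$ & $42$ & $5103$\\
&&& $2^6{:}A_8$ & $3$ & $21$ & $5103$\\
&&& $A_9$ & $3$ & $42$ & $1323$\\ \hline
$P\Omega_8^+(3)$ & $168$ & $>2\cdot10^7$ & $\Omega_7(3)$ & $6$ & $84$ & $354159$\\
&&& $\Omega_8^+(2)$ & $4$ & $42$ & $69615$\\
&&& $2.PSU_4(3).2^2$ & $3$ & $168$ & $<65000$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
A Sylow $7$-subgroup $R$ has order $7$, and its maximal overgroups $M$ are given in Table \ref{tab:three}. Two entries are not read directly from \cite{Atlas}. Each of the $315$ involutions of $A_8$ fixes $16$ vectors of $2^6$, so $i_2(2^6{:}A_8)=63+16\cdot315$. The group $M=2.PSU_4(3).2^2$ has at most $8\cdot20$ conjugacy classes, so the Frobenius--Schur formula gives $i_2(M)<\sum_\chi\chi(1)\le\sqrt{160|M|}<65000$.

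By Sylow's theorem, $R$ lies in exactly $|N_G(R):N_M(R)|$ conjugates of $M$. The number of involutions lying in a maximal overgroup of $R$ is therefore at most $1113$, $49896$ and $5558748$ in the three cases. Each of these is less than $i_2(G)$, and any other involution generates $G$ together with $R$.
\end{proof}

\section{Subgroups containing two regular elements}

Let $G$, $e$ and $r$ be as in Theorem 2, and let $p$ be the characteristic. Write $G=L/Z(L)$, where $L$ is $SL_n(q)$, $SU_n(q)$, $Sp_n(q)$ or $\Omega_n^\epsilon(q)$. Let $V$ be the natural module over $F=\FF_{q^\delta}$, with $\delta=2$ in the unitary case and $\delta=1$ in the others. Put $d=e/\delta$ and fix $x\in L$ of order $r$.

Every non-trivial irreducible $F\langle x\rangle$-module has dimension $d>n/2$. Hence $V=[V,x]\oplus C_V(x)$, where $[V,x]$ is irreducible of dimension $d$, and the sum is orthogonal if $V$ carries a form. The eigenvalues of $x$ are distinct, except that $1$ occurs twice when $L=\Omega_n^+(q)$. Since the groups $\Omega_2^\pm(q)$ have order prime to $p$, it follows that $x$ is regular.

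\medskip
\emph{In the rest of this section and in the next, $G\ne P\Omega_8^+(q)$.}
\medskip

The groups $GL_m(q)$ and $GU_m(q)$ (the latter for $m$ odd) contain irreducible elements of orders $q^m-1$ and $q^m+1$ respectively. For $m$ even, $Sp_m(q)$ and $SO_m^-(q)$ contain irreducible elements of order $q^{m/2}+1$. These are the \emph{Singer cycles} \cite{Hup}.

Decompose $V=V_1\oplus V_2\oplus V_3$ as in Table \ref{tab:y}, orthogonally if there is a form; superscripts give the types of orthogonal spaces. Put $f=\dim V_1$, so that $n/2<f<d\le f+2$. Define
\[
y=y_1\oplus y_2\oplus1,
\]
where $y_i$ is a Singer cycle on $V_i$, except that for $L=\Omega_n^-(q)$ we take $y_1$ to be the square of a Singer cycle. The order of $y_1$ is divisible by $\Phi^*_{\delta f}(q)$, and it equals $9$ if $(q,\delta f)=(2,6)$. In all cases $y_1$ is irreducible.

\begin{table}[ht]
\centering
\caption{The blocks of $y$}\label{tab:y}
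\begin{tabular}{lcccc}
$L$ & $d$ & $V_1$ & $V_2$ & $V_3$\\ \hline
$SL_n(q)$, $n$ even & $n$ & $n-1$ & $1$ & $0$\\
$SL_n(q)$, $n$ odd & $n$ & $n-2$ & $2$ & $0$\\
$SU_n(q)$, $n$ even & $n-1$ & $n-3$ & $3$ & $0$\\
$SU_n(q)$, $n$ odd & $n$ & $n-2$ & $1$ & $1$\\
$Sp_n(q)$ & $n$ & $n-2$ & $2$ & $0$\\
$\Omega_n^-(q)$ & $n$ & $(n-2)^-$ & $0$ & $2^+$\\
$\Omega_n(q)$, $nq$ odd & $n-1$ & $(n-3)^-$ & $2^-$ & $1$\\
$\Omega_n^+(q)$, $n\ge10$ & $n-2$ & $(n-4)^-$ & $4^-$ & $0$\\ \hline
\end{tabular}
\end{table}

We may arrange that $y\in L$. In the linear and unitary cases, the determinants of Singer cycles are exactly the generators of the group of all determinants, so we choose $y_2$ with $\det y_2=(\det y_1)^{-1}$. In the orthogonal cases a Singer cycle has odd order if $q$ is even, and non-trivial spinor norm if $q$ is odd, so $y\in L$ automatically.

The eigenvalues of $y$ are distinct, except that $1$ occurs twice when $L=\Omega_n^-(q)$. Thus $y$ is regular. Since $f\ne d$, the images of $x$ and $y$ in $G$ are not conjugate, and so Corollary \ref{crit} applies to $x$ and $y$.

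\begin{proposition}\label{sub}
Let $H$ be a proper subgroup of $L$ containing $x$ and a conjugate of $y$. Then $H$ is irreducible, preserves no extension field of degree at most $d$, and satisfies none of the conclusions {\rm(i)--(iv)} of Theorem \ref{gpps} for $k\in\{d,f\}$.
\end{proposition}

\begin{proof}
Changing the decomposition of $V$ if necessary, we may assume that $y\in H$.

\emph{Irreducibility.} This is clear if $d=n$. Otherwise $V$ carries a form. Each $x$-invariant subspace either lies in $C_V(x)$ or contains $[V,x]=C_V(x)^\perp$. So if $H$ is reducible, it stabilizes a non-zero subspace of $C_V(x)$. For $SU_n(q)$ and $\Omega_n^+(q)$ this is impossible, as $y$ has no invariant subspace of dimension $1$ or $2$. For $\Omega_n(q)$ it forces $C_V(x)=V_3$; but $C_V(x)^\perp$ has minus type and $V_3^\perp$ has plus type.

\emph{Case} (i). The only proper inclusions among the classical groups on $V$ are those in $SL(V)$, and $\Omega_n^\pm(q)<Sp_n(q)$ for $q$ even \cite[\S4.8]{KlLi}. In the latter case $H\le O_n^\pm(q)$. The irreducible element $x$ forces the type to be minus, whereas $y$ makes both $V_1$ and $V_2$ of minus type, and so $V$ of plus type.

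If $L=SL_n(q)$, then $y$ multiplies a non-degenerate bilinear or Hermitian form by some $c\in F^\times$. Put $\sigma=1$ or $\sigma=\sqrt q$ accordingly, and let $\lambda$ be an eigenvalue of $y_1$, so that $\lambda$ has order $q^f-1$. Then $c\lambda^{-\sigma}$ is an eigenvalue of $y$ of degree $f$ over $F$, and hence equals $\lambda^{q^i}$ with $0\le i<f$. It follows that $(q^f-1)/(q-1)$ divides the smaller positive integer $q^i+\sigma$, a contradiction.

\emph{Case} (ii). Suppose that $H$ preserves an extension field $K$ of degree $b\le d$. We may take $b$ prime. Since $r>d$, the element $x$ centralizes $K$, and so $b\mid d$ by Lemma \ref{field}. The element $y^b$ also centralizes $K$, and we claim that it is irreducible on $V_1$. If $(q,\delta f)=(2,6)$, this holds because $d=8$, $b=2$ and $|y_1|=9$. Otherwise $|y_1|$ is divisible by a primitive prime divisor $s$ of $q^{\delta f}-1$, and it is enough to see that $s\nmid d$. As $s\equiv1\pmod f$ and $d\le f+2$, the contrary would give $s=d=f+1$. But $d=f+1$ only in the first row of Table \ref{tab:y}, where $d$ is even. This proves the claim.

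Now apply Lemma \ref{field} to $x$ on $[V,x]$ and $y^b$ on $V_1$. In the linear and unitary cases $\gcd(d,f)=1$, and in the other cases $d/2-f/2=1$. Either way we have a contradiction.

\emph{Case} (iii). Write $|F|=p^a$, where $a\ge2$. A primitive prime divisor of $p^{af}-1$ divides $|y|$. It does not divide $|F^\times GL_n(F_0)|$, because $|F_0|^n\le p^{an/2}<p^{af}$.

\emph{Case} (iv). Here $k=f=6$ and $L$ is $Sp_8(q)$, $\Omega_8^-(q)$ or $\Omega_9(q)$. Thus $e=8$ and $r\nmid|H_0|$. The number of Sylow $p$-subgroups of $H_0$ is then prime to $r$, so $x$ normalizes one of them, say $P$. The subspace $C_V(P)\cap[V,P]$ is non-zero, totally isotropic and $x$-invariant. However, $\dim C_V(x)\le1$, so every $x$-invariant subspace is non-degenerate. This is a contradiction.
\end{proof}

\section{Proof of Theorem 2 for $G\ne P\Omega_8^+(q)$}

Suppose first that
\begin{equation}\tag{6.1}
\Phi^*_{\delta f}(q)>2f+1\qquad\text{or}\qquad r>2d+1.
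\end{equation}
A proper subgroup of $L$ containing $x$ and a conjugate of $y$ would be irreducible, and Theorem \ref{gpps} would apply to it with $k=f$ or $k=d$. Proposition \ref{sub} excludes every conclusion of that theorem. So there is no such subgroup, and $G$ is $(2,r)$-generated by Corollary \ref{crit}.

We use Proposition \ref{hering} to see when (6.1) can fail. In the linear case $f$ is odd and at least $7$, so the first inequality holds. In the unitary case $\delta f=e-4\ge10$ is twice an odd number, and in the other cases $\delta f=e-2\ge6$. So the first inequality can fail only if $(q,e)$ is one of
\[
(3,8),\quad(4,8),\quad(5,8),\quad(2,14),\quad(2,22),
\]
or if $G=L$ is one of the twelve groups
\begin{equation}\tag{$\dagger$}
Sp_e(2),\quad\Omega_e^-(2),\quad\Omega^+_{e+2}(2),\qquad e\in\{8,10,12,20\}.
\end{equation}
For the five listed pairs, $r$ is $41$, $257$, $313$, $43$, $683$ respectively, and the second inequality holds. For the groups $(\dagger)$ we use the following consequence of \cite{GPPS}, recorded in \cite[Lemmas 2.8--2.10 and Tables 3--5]{GM1}.

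\begin{proposition}\label{twelve}
Let $G$ be in $(\dagger)$. A maximal subgroup of $G$ of order divisible by $r$ is reducible, or preserves an extension field of degree at most $n/2$, or is $O_e^-(2)<Sp_e(2)$, or is almost simple with one of the following socles $S$:
\[
\begin{array}{ll}
e=8: & PSL_2(17)\text{ in }Sp_8(2);\\
e=10: & A_{12};\\
e=12: & PSL_2(13),\ PSL_2(25),\ PSL_3(3),\ G_2(3),\ A_{13},\\
 & A_{14}\text{ in }Sp_{12}(2),\ A_{16}\text{ in }\Omega_{14}^+(2);\\
e=20: & PSL_2(41).
\end{array}
\]
\end{proposition}

Let $G$ be in $(\dagger)$. By Corollary \ref{crit} we may assume that $\langle x,y\rangle=\langle x,t\rangle$ for an involution $t$. If $G$ is symplectic we take $t$ to be a transvection, as we may because there are $2^n-1$ of these. Suppose that $\langle x,y\rangle$ lies in a maximal subgroup $M$. By Propositions \ref{sub} and \ref{twelve}, $M$ is almost simple with socle $S$ as listed.

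For $e=10$, $12$, $20$ the order of $y$ is divisible by $17$, $33$, $19$ respectively, and in $\Omega_{14}^+(2)$ it is $165$. Since $y\in\operatorname{Aut}(S)$, this leaves only $PSL_2(17)<Sp_8(2)$ and $A_{14}<Sp_{12}(2)$. In both cases $|M:S|\le2$ and $x,y$ have odd order, so the transvection $t$ lies in $S$.

A product of two transvections in $Sp_n(2)$ has order at most $3$. But $PSL_2(17)$ has a single class of involutions and contains a dihedral group of order $34$. Every involution in $A_{14}$ fixes a point, so after relabelling it is $(1\,2)(3\,4)w$ with $w$ fixing $1,\dots,5$; its product with its conjugate $(2\,3)(4\,5)w$ has order $5$. These contradictions show that $\langle x,t\rangle=G$. \qed

\section{Proof of Theorem 2 for $G=P\Omega_8^+(q)$}

If $q=3$, then $r=7$ and Lemma \ref{three} applies. Assume that $q=p^a\ge4$. By Kleidman's classification \cite{Kl}, a maximal subgroup of $G$ of order divisible by $r$ is among the following:
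\begin{enumerate}
\item[(a)] an image under $\operatorname{Aut}(G)$ of the stabilizer of a subspace of dimension $1$ or $2$;
\item[(b)] $P\Omega_8^+(q_0)$ or $P\Omega_8^+(q_0).2^2$, where $\FF_{q_0}$ is a proper subfield of $\FF_q$;
\item[(c)] $PGU_3(q)$;
\item[(d)] $2^6.A_8$, $2^6.S_8$, $\Omega_8^+(2)$ or $A_{10}$;
\item[(e)] $Sz(8)$, where $q=5$ and $r=7$.
\end{enumerate}

Put $m=(q^2+1)/\gcd(2,q-1)$. Then $m$ is odd, $m\ge13$, and $q$ has order $4$ modulo every prime factor of $m$. Write $V$ as an orthogonal sum of two $4$-spaces of minus type, and put $y=g\oplus g^2$, where $g\in\Omega_4^-(q)$ has order $m$. As $2\not\equiv\pm1,\pm q\pmod m$, the eigenvalues of $y$ are distinct, and $y$ is regular. Since $m\ne r$, Corollary \ref{crit} lets us assume that $\langle\bar x,\bar y\rangle=\langle\bar x,t\rangle$ for an involution $t$. If $q=5$, we take $t$ to be the image of an involution of $L$ with a $2$-dimensional $(-1)$-eigenspace. It remains to show that no subgroup in (a)--(e) contains $\langle\bar x,\bar y\rangle$.

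Any image of $\bar y$ under $\operatorname{Aut}(G)$ is regular of order $m$, and lifts to a regular element $z\in L$ of order $m$. The non-trivial irreducible $\FF_q\langle z\rangle$-modules have dimension $4$, so $\dim C_V(z)$ is $0$ or $4$. It is not $4$, since $z$ would then centralize a subgroup $\Omega_4^\pm(q)$, whose order is divisible by $p$. Hence $z$ stabilizes no subspace of dimension $1$ or $2$, which excludes (a).

A primitive prime divisor of $p^{4a}-1$ divides $m$, but does not divide the order of a group in (b) or (c). The prime factors of $m$ are congruent to $1$ modulo $4$, and in the groups in (d) a non-identity element whose order has this property has order $5$. This excludes (d).

Finally, $Sz(8)$ has a single class of involutions, and each of its elements of order $7$ is a product of two involutions. So in case (e), $\bar x$ would be a product of two conjugates of $t$, and $x$ would act as a scalar on a subspace of dimension at least $4$. But the eigenspaces of $x$ have dimension at most $2$.

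Therefore $\langle\bar x,t\rangle=G$. This completes the proof of Theorem 2, and with it that of Theorem 1. \qed

\begin{remark}
For odd $q$, Proposition \ref{key} allows any class of involutions. Hence, if $q$ is odd and $G$ is not $P\Omega_8^+(3)$ or $P\Omega_8^+(5)$, the proof shows that the involution in Theorem 2 can be chosen arbitrarily.
\end{remark}

\end{document}
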